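\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{introthm}{Theorem \ref{thm_main}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A converse to the TKNN equation]{A converse to the TKNN equation for periodic magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Diophantine equation of Thouless, Kohmoto, Nightingale and den Nijs is the only restriction on the Chern numbers of finitely many lowest bands of a periodic magnetic Schr\"odinger operator on the plane.
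When the flux $p/q$ satisfies $|p|\ge 2$, every solution is realized in the constant magnetic field, by bands which are separated by spectral gaps.
As an application, we treat all rational fluxes, using fields which are constant outside arbitrarily small discs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper determines which integers occur as the Chern numbers of the first $N$ bands of a two-dimensional periodic magnetic Schr\"odinger operator.
These numbers are known to satisfy a congruence.
The main theorem constructs a potential for any given solution of it.

We begin with the background in the quantum Hall effect.
Let $\Gamma\subset\R^2$ be a lattice, and consider
\begin{align*}
H=(-i\nabla-A)^2+V \quad\text{on } L^2(\R^2),
\end{align*}
where the magnetic field $B=\operatorname{curl}A$ and the potential $V$ are $\Gamma$-periodic.
Suppose that the flux $\frac{1}{2\pi}\int_{\R^2/\Gamma}B$ is a rational number $p/q$, written in lowest terms.
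Then the spectrum of $H$ is a union of bands.
If the $j$-th band is followed by a gap, the first $j$ bands form a vector bundle over a two-dimensional torus.
Its Chern number $\sigma_j$ is the Hall conductance for Fermi energies in that gap.
These invariants were introduced by Novikov \cite{Novikov1981} and by Thouless, Kohmoto, Nightingale and den Nijs \cite{TKNN1982}.
They satisfy the {\it TKNN equation}
\begin{align}\label{eq_TKNN}
p\,\sigma_j\equiv j \pmod q ,
\end{align}
which Dana, Avron and Zak \cite{DAZ1985} derived from the magnetic translation symmetry alone.

The equation leaves infinitely many candidates for each $\sigma_j$.
For abstract families of Hermitian matrices the Chern numbers can be prescribed freely, apart from their sum, by Avron, Seiler and Simon \cite{ASS1983}.
Schr\"odinger operators form a much smaller class.
Novikov and Lyskova (\cite{Novikov1981}, \cite{Lyskova1985}) studied weak potentials in a constant field.
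There a Landau level splits into $|p|$ bands, and the potential can redistribute the Chern number among them.
The total for each level cannot change in this regime, so that $\sigma_{\nu p}=\nu$ for all $\nu$ when $p>0$.
Deep potential wells lead instead to tight-binding models, with the same Chern numbers (Shapiro and Weinstein \cite{SW2022}).
For particular models of this kind, the problem of deciding which solution of \eqref{eq_TKNN} is taken is discussed in \cite{TKNN1982}, \cite{Kohmoto1989} and \cite{AKY2014}.

Thus the realization problem for Novikov's invariants is the following: {\it Given the lattice and the flux, do $\sigma_1,\dots,\sigma_N$ satisfy any restriction other than \eqref{eq_TKNN}?}
It has a sharper form: {\it Can all the solutions be obtained by varying only the potential, in a constant magnetic field?}
To our knowledge neither has been answered beyond the cases above.

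Our main result is the following.

\begin{introthm}[The realization theorem]
Let $\Gamma\subset\R^2$ be a lattice, and let $B$ be a constant magnetic field of flux $p/q$ with $|p|\ge2$.
Let $N\ge 1$, and let $s_1,\dots,s_N$ be integers with $ps_j\equiv j \pmod q$.
Then there is a real $\Gamma$-periodic trigonometric polynomial $V$ such that the first $N$ gaps of $H$ are open and
\begin{align*}
\sigma_j=s_j\qquad (j=1,\dots,N).
\end{align*}
\end{introthm}

For example, at the density of one filled Landau level and for $p\ge2$, the Hall conductance can be any integer congruent to $1$ modulo $q$, of either sign.
In Theorem \ref{thm_application} we obtain the same conclusion, with a smooth potential, for every rational flux, by changing the field on arbitrarily small discs.
So the first question is answered completely, and the second one is answered for $|p|\ge2$.
For $p=0$ the constant field vanishes, and so do all the Chern numbers.
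We do not settle the second question for $p=\pm1$ (Remark \ref{rem_unit}).
The finiteness of $N$ is necessary in Theorem \ref{thm_main} (Remark \ref{rem_infinite}).

The proof localizes the Chern numbers at the degeneracies of a gapless operator.
We first build a potential of one variable, an array of parallel wires, whose consecutive bands touch along circles in the torus.
After a small perturbation, each circle contributes the winding number of a scalar coupling function.
This picture comes from \cite{TKNN1982}, \cite{Kohmoto1989} and the coupled wire description of Hall states (\cite{Yakovenko1991}, \cite{KML2002}).
Two further points are needed.
To obtain spectral gaps, all the circles belonging to one gap must lie at exactly the same energy.
We arrange this by a transversality argument in a decoupling limit, following the method of Colin de Verdi\`ere \cite{CdV1987}.
To prescribe the Chern numbers, the coupling functions must be controlled independently.
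We use perturbations with a large momentum transfer, for which this reduces to the linear independence of translates of a Gaussian.

Section \ref{sec_pre} reviews magnetic Bloch theory and collects facts on potentials of one variable.
Section \ref{sec_main} contains the proof of Theorem \ref{thm_main}.
Section \ref{sec_application} treats arbitrary rational fluxes.

\subsection{Conventions and notations}
\begin{itemize}
\item Magnetic fields and potentials are real and smooth.
\item A flux $p/q$ is written with $q\ge1$ and $\gcd(p,q)=1$.
\item Eigenvalues are listed in increasing order with multiplicity, starting from the index $1$.
\item Inner products are antilinear in the first variable.
\item $\T$ is the unit circle in $\C$, and $\deg g$ is the winding number of a map $g\colon\T\to\C\setminus\{0\}$.
\end{itemize}

\section{Preliminaries}\label{sec_pre}

\subsection{A review of magnetic Bloch bundles}
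Let $e_1,e_2$ be a positively oriented basis of $\Gamma$, and let $B$ be a periodic field of flux $\phi=p/q$.
For $a=1,2$, choose a function $\chi_a$ with $\nabla\chi_a=A(\cdot+e_a)-A$.
The {\it magnetic translations}
\begin{align*}
T_a\psi:=e^{-i\chi_a}\psi(\cdot+e_a)
\end{align*}
commute with $H$, and $S:=T_1^q$ commutes with $T_2$.
For $k=(z,\zeta)\in\T^2$ set
\begin{align*}
\mathcal H_k:=\{\psi\in L^2_{\mathrm{loc}}(\R^2)\mid S\psi=z\psi,\ T_2\psi=\zeta\psi\},
\end{align*}
with the $L^2$-inner product over a fundamental domain of $\Z qe_1+\Z e_2$.
These spaces form a Hilbert bundle over $\T^2$.
Adding constants to $\chi_a$ only translates the torus.

The operator $H$ is the direct integral of operators $H(k)$ on $\mathcal H_k$, whose resolvents are compact and norm continuous in $k$.
Let $\lambda_j(k)$ be their eigenvalues.

\begin{defn}
We say that the {\it $j$-th gap is open} if $\max_k\lambda_j(k)<\min_k\lambda_{j+1}(k)$.
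In this case the eigenvectors for $\lambda_1(k),\dots,\lambda_j(k)$ span a vector bundle of rank $j$ over $\T^2$.
We denote its Chern number by $\sigma_j$.
\end{defn}

The orientation of $\T^2$ is fixed once, so that a Landau level of a positive constant field has Chern number $1$.

\begin{fact}[{\cite{TKNN1982}, \cite{DAZ1985}}]\label{fact_TKNN}
If the $j$-th gap is open, then $p\sigma_j\equiv j\pmod q$.
\end{fact}

\subsection{A review of high potential barriers}
Let $L\ge0$ be a self-adjoint operator with compact resolvent on a space $L^2(Y)$, and let $\chi\ge0$ be a bounded function on $Y$.
Put $L_\tau:=L+\tau\chi$ for $0\le\tau<\infty$.
Let $L_\infty$ be the operator given by restricting the quadratic form of $L$ to functions which vanish almost everywhere on $\{\chi>0\}$.
Its resolvent is extended by zero to $L^2(Y)$.

\begin{fact}\label{fact_barrier}
As $\tau\to\infty$, the operator $(L_\tau+1)^{-1}$ decreases to $(L_\infty+1)^{-1}$ and converges to it in norm.
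If these resolvents depend norm continuously on a parameter in a compact space, the convergence is uniform in the parameter.
\end{fact}

Indeed, strong convergence is the monotone convergence theorem for forms \cite{Simon1978}.
It implies norm convergence because the differences are nonnegative and bounded by the compact operator $(L+1)^{-1}$.
The uniformity follows from Dini's theorem.

\subsection{Potentials of one variable}\label{subsec_one}
In this subsection $B>0$ is constant.
After a rotation and a dilation, we may assume that $e_1=(1,b)$ and $e_2=(0,\ell)$ in the coordinates $(x,y)$.
Then $B\ell=2\pi\phi$.
We use the gauge $A=(0,Bx)$, for which
\begin{align*}
(T_1\psi)(x,y)=e^{-iBy}\psi(x+1,y+b),\qquad (T_2\psi)(x,y)=\psi(x,y+\ell).
\end{align*}
We write $\zeta=e^{2\pi i\phi\xi}$ with $\xi\in\R/\frac qp\Z$, and use $(z,\xi)$ as coordinates on $\T^2$.
The operator $T_1$ maps $\mathcal H_{(z,\xi)}$ unitarily onto $\mathcal H_{(z,\xi-1)}$.
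We use the measure $\ell^{-1}dxdy$ on the fundamental domain $[0,q]\times[0,\ell]$.

Let $U(x)$ be a potential of period $1$, and put
\begin{align*}
H_U:=(-i\nabla-A)^2+U(x),\qquad h(\eta):=-\frac{d^2}{dx^2}+B^2(x-\eta)^2+U(x).
\end{align*}
The operator $h(\eta)$ on $L^2(\R)$ has discrete and simple spectrum.
Its eigenvalues and real normalized eigenfunctions are therefore analytic in $\eta\in\R$.
It is unitarily equivalent to $h(\eta+1)$.

For $f\in L^2(\R)$ and $r\in\Z$ we have
\begin{align*}
S^r\big(f(x)e^{iB\eta y}\big)=\gamma_r(\eta)\,f(x+rq)\,e^{iB(\eta-rq)y},\qquad |\gamma_r(\eta)|=1 .
\end{align*}
For $\eta\in\xi+\frac qp\Z$, define
\begin{align*}
[f,\eta]_z:=\sum_{r\in\Z}z^{-r}S^r\big(f(x)e^{iB\eta y}\big)\in\mathcal H_{(z,\xi)} .
\end{align*}
Let $\eta$ run over $p$ representatives of $(\xi+\frac qp\Z)/q\Z$.
Fourier expansion in $y$ shows that $(f_\eta)_\eta\mapsto\sum_\eta[f_\eta,\eta]_z$ is a unitary map from $L^2(\R)^p$ onto $\mathcal H_{(z,\xi)}$.
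It gives
\begin{align}\label{eq_decomp}
H_U(z,\xi)\simeq\bigoplus_\eta h(\eta)\simeq\bigoplus_{c=0}^{p-1}h\Big(\xi+\frac cp\Big).
\end{align}
The second equivalence holds because $q$ is invertible modulo $p$.
In particular, the eigenvalues $\lambda_j(\xi)$ of $H_U(z,\xi)$ do not depend on $z$, and have period $1/p$ in $\xi$.

Let $W=\sum_nW_n(x)e^{2\pi iny/\ell}$ be a $\Gamma$-periodic potential with finitely many nonzero $W_n$.
For $\eta^\pm\in\xi+\frac qp\Z$, put $n_0:=\phi\cdot(\eta^+-\eta^-)\in\Z$.
For real $f^\pm\in L^2(\R)$, unfolding the integral gives
\begin{align}\label{eq_element}
\big\langle[f^+,\eta^+]_z,\,W[f^-,\eta^-]_z\big\rangle
=\sum_{r\in\Z}z^{-r}\gamma_r(\eta^-)\int_\R f^+(x)f^-(x+rq)W_{n_0+rp}(x)\,dx .
\end{align}
The following lemma describes the products in this formula for large $|r|$.

\begin{lem}\label{lem_gauss}
For $a=1,2$, let $f_a$ be a real eigenfunction of $h(\eta_a)$, and put $F_a(s):=f_a(\eta_a+s)$.
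Then the function
\begin{align*}
G_R(u):=\frac{F_1(u-R)F_2(u+R)}{F_1(-R)F_2(R)}
\end{align*}
is defined for large $|R|$, and converges to $e^{-Bu^2}$ in $L^1(\R)$ as $|R|\to\infty$.
\end{lem}

\begin{proof}
Let $F$ be $F_1$ or $F_2$.
It satisfies $F''=QF$, where $Q(s)-B^2s^2$ is bounded.
We claim that
\begin{align}\label{eq_logder}
F'(s)/F(s)=-Bs+O(|s|^{-1})\qquad(|s|\to\infty).
\end{align}
It is enough to consider $s\to+\infty$.
For large $s$ the function $F^2$ is strictly convex and integrable, so $FF'<0$.
Hence $w:=-F'/F$ is finite and positive there, and $w'=w^2-Q$.
Put $w_\pm:=Bs\pm K/s$.
If $K$ is large, then for large $s$ we have $w_->0$, $w_+^2-Q>w_+'$ and $w_-^2-Q<w_-'$.
If $w>w_+$ at such a point, then $(w-w_+)'\ge(w-w_+)^2$ from that point on, and $w$ blows up at a finite point.
If $w<w_-$ at such a point, then $(w_--w)'\ge w_-\cdot(w_--w)$ from that point on, and $w$ becomes negative.
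Both are impossible, which proves \eqref{eq_logder}.

Integrating \eqref{eq_logder}, we find a constant $C$ such that
\begin{align*}
C^{-1}(1+|s|)^{-C}\le|F(s)|e^{Bs^2/2}\le C(1+|s|)^C .
\end{align*}
The upper bound holds for all $s$, and the lower bound for large $|s|$.
For $|u|\le|R|/2$, \eqref{eq_logder} gives $G_R(u)=\exp(-Bu^2+O(|u|/|R|))$.
For $|u|\ge|R|/2$, the two bounds give $|G_R(u)|\le C'(1+|u|)^{4C}e^{-Bu^2}$.
The lemma follows by dominated convergence.
\end{proof}

\section{The realization theorem}\label{sec_main}

This section is devoted to the following theorem.

\begin{thm}[The realization theorem]\label{thm_main}
Let $\Gamma\subset\R^2$ be a lattice, and let $B$ be a constant magnetic field of flux $p/q$ with $|p|\ge2$.
Let $N\ge 1$, and let $s_1,\dots,s_N$ be integers with $ps_j\equiv j \pmod q$.
Then there is a real $\Gamma$-periodic trigonometric polynomial $V$ such that the first $N$ gaps of $H$ are open and
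\begin{align*}
\sigma_j=s_j\qquad (j=1,\dots,N).
\end{align*}
\end{thm}

Complex conjugation changes the signs of $B$ and of all the Chern numbers.
So we assume $p\ge2$ throughout this section, and use the notations of Subsection \ref{subsec_one}.

\subsection{A potential with aligned crossings}
We first construct the unperturbed operator.

\begin{prop}\label{prop_wires}
There exist a potential $U(x)$ of period $1$, real numbers $\mu_1<\dots<\mu_N$, and pairwise disjoint finite sets $Z_1,\dots,Z_N\subset\R/\frac1p\Z$ such that the following hold for each $j$.
\begin{enumerate}
\item If $\xi\notin Z_j$, then $\lambda_j(\xi)<\mu_j<\lambda_{j+1}(\xi)$.
\item If $\xi\in Z_j$, then $\mu_j$ is an eigenvalue of exactly two summands in \eqref{eq_decomp}.
One of the two eigenvalue branches has positive derivative at $\xi$, and the other has negative derivative.
\item The set $Z_j$ has at least two elements.
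\end{enumerate}
\end{prop}

\begin{proof}
{\it Step 1: one well.}
Put $M:=2N+1$ and $d:=1/(pM)$.
For $0<\delta\le d/10$ and $s\in\R$, let $e(s)$ be the lowest Dirichlet eigenvalue of $-d^2/dx^2+B^2(x-s)^2$ on $(-\delta,\delta)$.
Let $u_s$ be a real normalized eigenfunction for it.
The function $e$ is even and analytic, and
\begin{align*}
|e'(s)-2B^2s|=2B^2\Big|\int xu_s^2\,dx\Big|\le2B^2\delta .
\end{align*}
Thus $e'(s)>0$ for $s>\delta$.
For $|s|\le\delta$ we have
\begin{align*}
e(s)-e(0)\le3B^2\delta^2<B^2(d^2/4-\delta d)\le e(d/2)-e(0).
\end{align*}
Therefore, setting $\mu_j:=e(jd/2)$, the sign of $e(s)-\mu_j$ equals that of $|s|-jd/2$.
The second Dirichlet eigenvalue is at least $(\pi/\delta)^2$, while $\mu_N\le(\pi/2\delta)^2+B^2(Nd/2+\delta)^2$.
We fix $\delta$ so small that $(\pi/\delta)^2>\mu_N+1$.

The functions $u_s^2$, $s\in\R$, are linearly independent.
Indeed, $u_s$ extends to an analytic solution of Weber's equation on $\R$.
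By the asymptotics of parabolic cylinder functions \cite[Section 12.9]{DLMF},
\begin{align*}
\log u_s(x)^2=\pm B(x-s)^2+O(\log x)\qquad(x\to+\infty),
\end{align*}
with a sign depending on $s$.
So in any nontrivial finite linear combination one term dominates the others.
Let $\Sigma:=\{\pm jd/2\mid1\le j\le N\}$.
We can choose real functions $w_s\in C_c^\infty(-\delta,\delta)$, $s\in\Sigma$, such that for $s,s'\in\Sigma$,
\begin{align}\label{eq_dual}
\int w_su_{s'}^2\,dx=\begin{cases}1&\text{if }s=s',\\0&\text{otherwise.}\end{cases}
\end{align}

{\it Step 2: the decoupled array.}
For $l=0,\dots,M-1$, put $c_l:=1$ if $l=N$, and $c_l:=0$ otherwise.
Set
\begin{align*}
x_l:=ld+c_l/p,\qquad X:=\{x_0,\dots,x_{M-1}\}+\Z\subset d\Z .
\end{align*}
Let $\chi\ge0$ be a smooth function of period $1$ whose zero set is $X+[-\delta,\delta]$.
For $\tau\ge0$ and $t=(t_{l,s})\in\R^{2MN}$, consider the potential
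\begin{align*}
U_{\tau,t}(x):=\tau\chi(x)+\sum_{l=0}^{M-1}\sum_{s\in\Sigma}t_{l,s}\sum_{m\in\Z}w_s(x-x_l-m).
\end{align*}
We also allow $\tau=\infty$, which means the Dirichlet problem on $X+(-\delta,\delta)$.
By Fact \ref{fact_barrier}, the eigenvalues of each summand in \eqref{eq_decomp} converge as $\tau\to\infty$ to those for $\tau=\infty$, locally uniformly in $(\xi,t)$.

Since $Md=1/p$, the map
\begin{align*}
X\times\{0,\dots,p-1\}\to d\Z,\qquad(x,c)\mapsto x-c/p
\end{align*}
is a bijection.
So for $(\tau,t)=(\infty,0)$, the eigenvalues of the last operator in \eqref{eq_decomp} are the numbers $e(\xi-ld)$, $l\in\Z$, together with eigenvalues larger than $\mu_N+1$.
We call $e(\xi-ld)$ the {\it branch $l$}.
It comes from a well centered in $x_{l\bmod M}+\Z$.
For $0\le l<M$, it belongs to the summand $c=c_l$.

An open interval of length $jd$ contains exactly $j$ points of $d\Z$, unless its endpoints lie in $d\Z$.
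Hence $\lambda_j(\xi)<\mu_j<\lambda_{j+1}(\xi)$, unless $\xi$ is congruent modulo $1/p$ to one of the points
\begin{align*}
\xi_{j,l}:=(l+j/2)d,\qquad l=0,\dots,M-1 .
\end{align*}
At $\xi_{j,l}$, the number $\mu_j=\lambda_j=\lambda_{j+1}$ is an eigenvalue of multiplicity two.
It lies on the branches $l$ and $l+j$, whose derivatives there are $v_j$ and $-v_j$, where $v_j:=e'(jd/2)>0$.

{\it Step 3: the position of a crossing.}
Near $(E,\xi)=(\mu_j,\xi_{j,l})$, consider the function
\begin{align*}
D_{\tau,t}(E,\xi):=(E-\lambda_j(\xi))(E-\lambda_{j+1}(\xi)),
\end{align*}
where the eigenvalues are those for $U_{\tau,t}$.
We claim that for large $\tau$ it is analytic in $(E,\xi,t)$ on a fixed neighborhood of $(\mu_j,\xi_{j,l},0)$, and converges there with all derivatives as $\tau\to\infty$.

To see this, take a small circle around $\mu_j$ in $\C$.
For $(\xi,t)=(\xi_{j,l},0)$ and large $\tau$, it encloses exactly two eigenvalues and stays at a fixed distance from the spectrum.
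We have
\begin{align*}
h(\eta+s)-h(\eta)=-2B^2s(x-\eta)+B^2s^2,
\end{align*}
and $\|(x-\eta)(h(\eta)+1)^{-1/2}\|\le1/B$ for $t=0$ and all $\tau$.
By the Neumann series, the resolvent on the circle is holomorphic and uniformly bounded for $(\xi,t)$ in a complex polydisc independent of $\tau$.
The functions $\lambda_j+\lambda_{j+1}$ and $\lambda_j^2+\lambda_{j+1}^2$ are traces of operators of rank at most two, given by contour integrals of this resolvent.
So they are holomorphic and uniformly bounded on the polydisc.
They converge at real points, and the claim follows from Vitali's theorem.

The point $(\mu_j,\xi_{j,l})$ is a critical point of $D_{\infty,0}$, with Hessian $\operatorname{diag}(2,-2v_j^2)$.
Choose a small closed rectangle $I_{j,l}\times J_{j,l}$ centered at it, so that over $J_{j,l}$ the two branches stay in the interior of $I_{j,l}$.
Then there are a closed ball $\mathcal B\subset\R^{2MN}$ centered at $0$ and a number $\tau_0$ such that the following hold for all $(j,l)$, all $t\in\mathcal B$ and $\tau_0\le\tau\le\infty$.
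\begin{itemize}
\item[(a)] On the rectangle, $\del_\xi^2D_{\tau,t}<0$ and $D_{\tau,t}$ has exactly one critical point $(E^*_{j,l},\xi^*_{j,l})$.
This point is continuous in $t$, and converges uniformly in $t$ as $\tau\to\infty$.
\item[(b)] We have $\lambda_j(\xi)<\mu_j<\lambda_{j+1}(\xi)$ for $\xi\notin\bigcup_lJ_{j,l}+\frac1p\Z$.
\item[(c)] For $l\in\{N-j,N\}$, we have $\lambda_j(\xi)=\lambda_{j+1}(\xi)\in I_{j,l}$ for some $\xi\in J_{j,l}$.
\end{itemize}
Here (a) follows from the claim and the inverse function theorem, and (b) from the uniform convergence of eigenvalues.
For (c), note that $0\le l<l+j<M$ and $c_l\ne c_{l+j}$ for these two values of $l$.
So the two eigenvalues belong to two different summands.
Labelled by their summands, they are continuous on $J_{j,l}$, and their difference has opposite signs at the endpoints.

{\it Step 4: the alignment.}
Define
\begin{align*}
\Phi_\tau\colon\mathcal B\to\R^{2MN},\qquad t\mapsto(E^*_{j,l},\xi^*_{j,l})_{j,l}.
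\end{align*}
For $\tau=\infty$ the wells are decoupled, and the critical point is the intersection point of the two perturbed branches.
By first order perturbation theory and \eqref{eq_dual}, the differential of $\Phi_\infty$ at $0$ is determined by
\begin{align*}
\dot E^*_{j,l}-v_j\dot\xi^*_{j,l}=\dot t_{l,\,jd/2},\qquad
\dot E^*_{j,l}+v_j\dot\xi^*_{j,l}=\dot t_{(l+j)\bmod M,\,-jd/2}.
\end{align*}
Each coordinate of $\dot t$ appears exactly once, so this differential is invertible.
Since $\Phi_\tau\to\Phi_\infty$ uniformly, the homotopy invariance of the Brouwer degree shows that for large finite $\tau$ the image of $\Phi_\tau$ contains a neighborhood of $\Phi_\infty(0)$.
Thus we can choose $\tau<\infty$ and $t\in\mathcal B$ so that $E^*_{j,l}=\mu_j$ for all $(j,l)$, and the $MN$ points $\xi^*_{j,l}$ are distinct modulo $1/p$.
We set $U:=U_{\tau,t}$ and $D:=D_{\tau,t}$.

The equation $\del_ED=0$ at $(\mu_j,\xi^*_{j,l})$ says that $\mu_j$ is the midpoint of $\lambda_j(\xi^*_{j,l})$ and $\lambda_{j+1}(\xi^*_{j,l})$.
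Hence $D(\mu_j,\xi^*_{j,l})\le0$.
By (a), the function $D(\mu_j,\cdot)$ is strictly concave on $J_{j,l}$ with its maximum at $\xi^*_{j,l}$.
So it is negative at all other points of $J_{j,l}$.
Let $Z_j$ be the set of those $\xi^*_{j,l}$ at which it vanishes.

These sets are pairwise disjoint.
The inequality $D(\mu_j,\xi)<0$ means $\lambda_j(\xi)<\mu_j<\lambda_{j+1}(\xi)$, so together with (b) we get (1).
At a point of $Z_j$, the number $\mu_j$ is a double eigenvalue.
Each summand has simple spectrum, so it belongs to exactly two summands.
The product of the derivatives of the two branches is $\frac12\del_\xi^2D<0$, which gives (2).
Finally, an intersection point as in (c) is a critical point of $D$ with critical value $0$.
By the uniqueness in (a), the points $\xi^*_{j,N-j}$ and $\xi^*_{j,N}$ lie in $Z_j$.
This gives (3).
\end{proof}

\subsection{The localization of the Chern numbers}
We fix $U$, $\mu_j$ and $Z_j$ as in Proposition \ref{prop_wires}, and put $Z:=\bigcup_jZ_j$.
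For each $\alpha\in Z_j$, choose a representative $\xi_\alpha\in\R$.
Choose $\eta_\alpha^+,\eta^-_\alpha\in\xi_\alpha+\frac qp\Z$ representing the summands which carry the increasing and the decreasing branch, respectively.
Let $f^\pm_\alpha$ be real normalized eigenfunctions of $h(\eta^\pm_\alpha)$ with eigenvalue $\mu_j$.
Since the two summands are different, we have
\begin{align*}
n_\alpha:=\phi\cdot(\eta^+_\alpha-\eta^-_\alpha)\in\Z\setminus p\Z .
\end{align*}

\begin{defn}
Let $\mathcal W$ be the real vector space of $\Gamma$-periodic potentials $W=\sum_nW_n(x)e^{2\pi iny/\ell}$ such that the sum is finite and $W_n=0$ for $n\in p\Z$.
The {\it coupling function} of $W\in\mathcal W$ at $\alpha\in Z$ is
\begin{align*}
g_\alpha^W(z):=\big\langle[f^+_\alpha,\eta^+_\alpha]_z,\,W[f^-_\alpha,\eta^-_\alpha]_z\big\rangle,\qquad z\in\T .
\end{align*}
\end{defn}

\begin{prop}\label{prop_local}
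There exist integers $\sigma^0_1,\dots,\sigma^0_N$ and a sign $\kappa\in\{\pm1\}$ with the following property.
Let $W\in\mathcal W$, and assume that none of the functions $g^W_\alpha$ has a zero on $\T$.
Then for all sufficiently small $\eps>0$, the first $N$ gaps of $H_U+\eps W$ are open, and
\begin{align}\label{eq_local}
\sigma_j=\sigma^0_j+\kappa q\sum_{\alpha\in Z_j}\deg g^W_\alpha .
\end{align}
\end{prop}

The proof deforms an invertible self-adjoint family by a cutoff function, until the perturbation is concentrated near the degeneracies.
A homotopy of this kind is used for the Wilson-Dirac symbol in \cite[Section 4]{Yamashita2021}.

\begin{proof}
Fix $j$.
The operator $H_U(z,\xi)-\mu_j$ is invertible except on the circles $\{\xi=\xi_\alpha-m\}\subset\T^2$, where $\alpha\in Z_j$ and $m=0,\dots,q-1$.
These circles are distinct, and there are no others, because $1$ generates the group $\frac1p\Z/\frac qp\Z$ of order $q$.

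On a thin annulus around $\{\xi=\xi_\alpha\}$, extend $[f_\alpha^\pm,\eta_\alpha^\pm]_z$ along the two branches to continuous unit eigenvectors $v^\pm(z,\xi)$.
Denote their eigenvalues by $\mu_j+a^\pm(\xi)$, and the projection onto their span by $\Pi$.
On the range of $1-\Pi$, the operator $H_U-\mu_j$ has a uniformly bounded inverse.
Let $\mathcal F$ be its negative spectral bundle there.
We transport these data to the other $q-1$ circles by the powers of $T_1$.
Since $T_1$ commutes with $H_U$ and $W$, the computation below is the same for all $q$ circles.

Cut $\T^2$ along all the circles.
The negative spectral bundle of $H_U-\mu_j$ extends to the cut surface.
Near a cut it equals $\mathcal F\oplus\C v^+$ on the side $\xi\le\xi_\alpha$, and $\mathcal F\oplus\C v^-$ on the side $\xi\ge\xi_\alpha$.
Given maps $\theta_\alpha\colon\T\to\T$, glue the two sides of each of the $q$ cuts belonging to $\alpha$ by the identity on $\mathcal F$ and by $v^+\mapsto\theta_\alpha(z)v^-$.
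This gives a bundle $\mathcal E(\theta)$ over $\T^2$.
Let $\sigma_j^0$ be its Chern number when all $\theta_\alpha$ are equal to $1$.
By the clutching formula, the Chern number of $\mathcal E(\theta)$ is
\begin{align}\label{eq_clutch}
\sigma_j^0-\kappa q\sum_{\alpha\in Z_j}\deg\theta_\alpha ,
\end{align}
where the sign $\kappa$ depends only on the orientation of $\T^2$.

Now let $W$ be as in the statement.
Since $W_n=0$ for $n\in p\Z$, formula \eqref{eq_element} gives $\langle v^\pm,Wv^\pm\rangle=0$.
Put $g:=\langle v^+,Wv^-\rangle$, so that $g(z,\xi_\alpha)=g^W_\alpha(z)$.
Shrink the annuli so that they are disjoint, and so that on them $|g|\ge c$ and $a^+a^-\le-c(\xi-\xi_\alpha)^2$ for some $c>0$.
Let $\rho\colon\T^2\to[0,1]$ be a continuous function supported in the interior of the annuli and equal to $1$ near the circles.
For $0\le s\le1$, consider the family
\begin{align*}
L_s:=H_U-\mu_j+\eps\big(sW+(1-s)\rho\,\Pi W\Pi\big).
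\end{align*}
We claim that $L_s$ is invertible at every point of $\T^2$ if $\eps$ is small.
On $\{\rho<1\}$ this holds because $H_U-\mu_j$ has a uniformly bounded inverse there.
On $\{\rho=1\}$, the compression of $L_s$ to the range of $\Pi$ is
\begin{align*}
\begin{pmatrix}a^+&\eps g\\ \eps\bar g&a^-\end{pmatrix}.
\end{align*}
Its determinant is at most $-c(\xi-\xi_\alpha)^2-c^2\eps^2$, and its norm is $O(|\xi-\xi_\alpha|+\eps)$.
So its inverse has norm $O(\eps^{-1})$.
The compression of $L_s$ to the range of $1-\Pi$ has a uniformly bounded inverse, and the off-diagonal blocks have norm $O(\eps)$.
The Schur complement therefore differs from the above matrix by $O(\eps^2)$, and is invertible.
This proves the claim.

The number of negative eigenvalues of $L_s$ is constant on $[0,1]\times\T^2$.
It equals $j$ by Proposition \ref{prop_wires} (1).
So the $j$-th gap of $H_U+\eps W$ is open, and $\sigma_j$ is the Chern number of the negative spectral bundle of $L_0$.

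Outside the annuli, this bundle is the unperturbed one.
On an annulus it is $\mathcal F\oplus\mathcal L$, where $\mathcal L\subset\C v^+\oplus\C v^-$ is the negative eigenline of the above matrix with $g$ replaced by $\rho g$.
The orthogonal projection of $\mathcal L$ to $\C v^+$ is an isomorphism for $\xi\le\xi_\alpha$, and the one to $\C v^-$ is an isomorphism for $\xi\ge\xi_\alpha$.
They are the identity near the boundary of the annulus.
At $\xi=\xi_\alpha$, the line $\mathcal L$ is spanned by $v^+-(\bar g/|g|)v^-$.
Hence the negative spectral bundle of $L_0$ is isomorphic to $\mathcal E(\theta)$ with $\theta_\alpha=-\overline{g_\alpha^W}/|g_\alpha^W|$.
Now \eqref{eq_local} follows from \eqref{eq_clutch}.
\end{proof}

\subsection{The coupling functions}
Next we show that monomials of large degree can be prescribed independently at the crossings.

\begin{prop}\label{prop_coupling}
There exists $r_0$ with the following property.
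For every $\alpha\in Z$ and every integer $r$ with $|r|\ge r_0$, there is $W\in\mathcal W$ such that
\begin{align*}
g^W_\alpha(z)=z^{-r},\qquad g^W_{\alpha'}=0\quad\text{for all }\alpha'\in Z\setminus\{\alpha\}.
\end{align*}
\end{prop}

\begin{proof}
The $2|Z|$ numbers $\eta^\pm_\alpha$ are distinct modulo $1$.
Indeed, for different $\alpha$ they are distinct modulo $1/p$, and $\eta^+_\alpha-\eta^-_\alpha=n_\alpha q/p$ is not an integer.

Let $n$ be a positive integer not divisible by $p$.
Choose $\beta\in[0,2\pi)$ with $\beta\equiv-2\pi nb/\ell\pmod{2\pi}$.
For any finite linear combination $w$ of the functions
\begin{align*}
\omega_m(x):=e^{i(2\pi m+\beta)x},\qquad m\in\Z,
\end{align*}
the potential
\begin{align}\label{eq_W}
W:=w(x)e^{2\pi iny/\ell}+\overline{w(x)}e^{-2\pi iny/\ell}
\end{align}
belongs to $\mathcal W$.

Let $\mathcal I_n$ be the set of pairs $(\alpha,\pm)$ such that $n_\alpha+rp=\pm n$ for some integer $r=r(\alpha,\pm)$.
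For such a pair, define the linear functional
\begin{align*}
\Lambda_{\alpha,\pm}(w):=\int_\R f^+_\alpha(x)f^-_\alpha(x+rq)\,w(x)\,dx .
\end{align*}
By \eqref{eq_element}, the function $g^W_\alpha$ is the sum of the terms
\begin{align}\label{eq_terms}
\begin{aligned}
&\gamma_r(\eta^-_\alpha)\,\Lambda_{\alpha,+}(w)\,z^{-r},&&r=r(\alpha,+),&&\text{if }(\alpha,+)\in\mathcal I_n,\\
&\gamma_r(\eta^-_\alpha)\,\overline{\Lambda_{\alpha,-}(w)}\,z^{-r},&&r=r(\alpha,-),&&\text{if }(\alpha,-)\in\mathcal I_n .
\end{aligned}
\end{align}

We claim that these functionals are linearly independent when $n$ is large.
The two eigenfunctions in the integral defining $\Lambda_{\alpha,\pm}$ are centered at $\eta^+_\alpha$ and at $\eta^-_\alpha-rq=\eta^+_\alpha\mp n/\phi$.
The midpoint $x_{\alpha,\pm}$ of the two centers satisfies
\begin{align*}
x_{\alpha,\pm}\equiv\eta^\pm_\alpha-\frac{n}{2\phi}\pmod 1 .
\end{align*}
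By Lemma \ref{lem_gauss} with $R=\pm n/(2\phi)$, there are nonzero real numbers $C_{\alpha,\pm}(n)$ such that, as $n\to\infty$,
\begin{align*}
\frac{\Lambda_{\alpha,\pm}(\omega_m)}{C_{\alpha,\pm}(n)}
=e^{i(2\pi m+\beta)x_{\alpha,\pm}}\Big(\sqrt{\pi/B}\;e^{-(2\pi m+\beta)^2/(4B)}+o(1)\Big),
\end{align*}
uniformly in $m$ and $\beta$.
Consider the square matrix with these entries, where $(\alpha,\pm)\in\mathcal I_n$ and $0\le m<|\mathcal I_n|$.
Its size is at most $2|Z|$.
Without the error term, it is the Vandermonde matrix of the points $e^{2\pi ix_{\alpha,\pm}}$, with its rows and columns multiplied by numbers whose absolute values are bounded above and below independently of $n$.
The mutual distances of these points are those of the fixed distinct points $e^{2\pi i\eta^\pm_\alpha}$.
So its determinant is bounded away from zero, and the claim follows.

Now let $\alpha$ and $r$ be given, and put $n:=|n_\alpha+rp|$.
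This integer is not divisible by $p$, and it is large when $|r|$ is large.
By the claim, we can choose $w$ so that the term in \eqref{eq_terms} corresponding to $(\alpha,r)$ equals $z^{-r}$, and the terms for all other elements of $\mathcal I_n$ vanish.
The potential \eqref{eq_W} has the required property.
\end{proof}

\subsection{The proof of Theorem \ref{thm_main}}
Proposition \ref{prop_coupling} provides only large winding numbers.
This is enough because each gap has at least two crossings.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $m_1,\dots,m_N$ be arbitrary integers.
By Proposition \ref{prop_wires} (3), there are integers $r_\alpha$, $\alpha\in Z$, such that $|r_\alpha|\ge r_0$ for all $\alpha$ and
\begin{align*}
-\kappa\sum_{\alpha\in Z_j}r_\alpha=m_j\qquad(j=1,\dots,N).
\end{align*}
The coupling functions are additive in $W$.
Adding the potentials given by Proposition \ref{prop_coupling}, we obtain $W\in\mathcal W$ with $g^W_\alpha=z^{-r_\alpha}$ for all $\alpha\in Z$.
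By Proposition \ref{prop_local}, for small $\eps>0$ the first $N$ gaps of $H_U+\eps W$ are open and
\begin{align*}
\sigma_j=\sigma_j^0+qm_j .
\end{align*}

Fact \ref{fact_TKNN} now implies $p\sigma_j^0\equiv j\equiv ps_j\pmod q$.
Since $p$ and $q$ are coprime, we may take $m_j:=(s_j-\sigma^0_j)/q$, and then $\sigma_j=s_j$.
Finitely many open gaps and their Chern numbers are stable under uniformly small changes of the potential.
So we can replace $U+\eps W$ by a trigonometric polynomial $V$.
\end{proof}

\begin{rem}\label{rem_infinite}
An infinite sequence cannot be prescribed arbitrarily.
For a constant field $B>0$ and any periodic potential $V$, the gap with index $\nu p$ is open and $\sigma_{\nu p}=\nu$ for all large $\nu$.

To see this, we may assume that $V$ has mean zero.
Let $H_0$ be the operator without potential, and $P_\nu$ the projection onto its eigenspace for $(2\nu+1)B$.
For fixed $G\in\R^2\setminus\{0\}$ and fixed $m$, the norm of $P_\nu e^{iG\cdot(x,y)}P_{\nu+m}$ is given by a Laguerre function, and is $O(\nu^{-1/4})$ \cite[Section 18.15]{DLMF}.
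By uniform approximation, $\|P_\nu VP_{\nu+m}\|\to0$.
Put $R_\nu:=|H_0-2\nu B|^{-1/2}$.
Restricting $R_\nu$ to the levels within distance $K$ of $\nu$ changes it by $O(K^{-1/2})$ in norm, uniformly in $\nu$.
Hence $\|R_\nu VR_\nu\|\to0$.
So for large $\nu$, the operator $H_0+tV-2\nu B$ is invertible for all $0\le t\le1$, which gives the assertion.
\end{rem}

\section{An application: arbitrary rational fluxes}\label{sec_application}
In this section we remove the condition on $p$ by allowing the magnetic field to be periodic.
The point is that an integer flux enclosed by an impenetrable barrier can be removed by a gauge transformation.

\begin{thm}\label{thm_application}
Let $\Gamma\subset\R^2$ be a lattice and $p/q$ any rational number.
Let $s_1,\dots,s_N$ be integers with $ps_j\equiv j\pmod q$.
Then there exist a $\Gamma$-periodic field $B$ of flux $p/q$ and a $\Gamma$-periodic potential $V$ such that the first $N$ gaps of $H$ are open and $\sigma_j=s_j$ for $j=1,\dots,N$.
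The field can be chosen constant outside arbitrarily small discs centered at the points of $\Gamma$.
\end{thm}

\begin{proof}
Choose an integer $m$ with $p+mq\ge2$, and let $B^0=\operatorname{curl}A^0$ be the constant field of flux $(p+mq)/q$.
We have $(p+mq)s_j\equiv j\pmod q$.
By Theorem \ref{thm_main}, there is a potential $V^0$ such that $H^0:=(-i\nabla-A^0)^2+V^0$ has its first $N$ gaps open, with Chern numbers $s_j$.
We may assume $V^0\ge0$.
Fix a point $\mu_j$ in the interior of the $j$-th gap.

For small $r>0$, let $O_r$ be the union of the open discs of radius $r$ centered at the points of $\Gamma$.
Let $H^0_r$ be the Dirichlet realization of $H^0$ on $\R^2\setminus\overline{O_r}$.
In dimension two, the sections vanishing near a given finite set are dense in the Sobolev space $H^1$.
So each eigenvalue of $H^0_r(k)$ decreases to the corresponding eigenvalue of $H^0(k)$ as $r\downarrow0$.
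By Dini's theorem the convergence is uniform in $k$.
We fix $r$ so small that $\mu_j$ lies in the $j$-th gap of $H^0_r$ for all $j\le N$.

Let $\chi\ge0$ be a smooth periodic function which is positive exactly on $O_r$.
By the min-max principle, $\mu_j$ lies in the $j$-th gap of $H^0+\tau\chi$ for all $\tau\ge0$.
By Fact \ref{fact_barrier}, the spectral projections below $\mu_j$ converge in norm to those of $H_r^0$ as $\tau\to\infty$, uniformly in $k$.
Hence the Chern numbers of $H^0_r$ are $s_1,\dots,s_N$.

Let $B^1$ be a smooth periodic function supported in $O_r$, with integral $2\pi m$ over each disc.
The field $B:=B^0-B^1=\operatorname{curl}A$ has flux $p/q$.
On the connected set $\R^2\setminus O_r$, the one-form $A-A^0$ is closed and its periods lie in $2\pi\Z$.
So $A-A^0=-iu^{-1}du$ there, for a smooth function $u$ with values in $\T$.
Multiplication by $u$ conjugates $H^0_r$ to the Dirichlet realization of $(-i\nabla-A)^2+V^0$.
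It also intertwines the magnetic translations for $A^0$ and $A$ up to constant factors.
Therefore the two families over $\T^2$ agree up to a translation of the torus, and they have the same gaps and Chern numbers.

Applying Fact \ref{fact_barrier} once more, we see that $B$ and $V:=V^0+\tau\chi$ have the required properties for large $\tau$.
\end{proof}

The Chern number of the $j$-th band alone is $c_j=\sigma_j-\sigma_{j-1}$, where $\sigma_0:=0$.
Fact \ref{fact_TKNN} and Theorems \ref{thm_main} and \ref{thm_application} thus give the following.

\begin{cor}
Fix a lattice $\Gamma$ and a rational number $p/q$.
For integers $c_1,\dots,c_N$, the following are equivalent.
\begin{enumerate}
\item There is a $\Gamma$-periodic magnetic Schr\"odinger operator of flux $p/q$ whose first $N$ gaps are open and whose first $N$ bands have the Chern numbers $c_1,\dots,c_N$.
\item We have $pc_j\equiv1\pmod q$ for all $j$.
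\end{enumerate}
If $|p|\ge2$, the magnetic field in (1) can be taken constant.
In particular, every finite sequence of integers occurs at every integer flux.
\end{cor}

\begin{rem}\label{rem_unit}
For a constant field with $p=\pm1$, the decomposition \eqref{eq_decomp} has only one summand.
Its spectrum is simple, so Proposition \ref{prop_wires} fails.
We do not know whether Theorem \ref{thm_main} holds in this case.
For example, we know no potential with $\sigma_1\ne1$ in the constant field of flux $1/q$ with $q\ge3$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AKY2014}
J. E. Avron, O. Kenneth and G. Yehoshua,
A study of the ambiguity in the solutions to the Diophantine equation for Chern numbers,
{\it J. Phys. A} {\bf 47} (2014), 185202.

\bibitem{ASS1983}
J. E. Avron, R. Seiler and B. Simon,
Homotopy and quantization in condensed matter physics,
{\it Phys. Rev. Lett.} {\bf 51} (1983), 51--53.

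\bibitem{CdV1987}
Y. Colin de Verdi\`ere,
Construction de laplaciens dont une partie finie du spectre est donn\'ee,
{\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 20} (1987), 599--615.

\bibitem{DAZ1985}
I. Dana, Y. Avron and J. Zak,
Quantised Hall conductance in a perfect crystal,
{\it J. Phys. C} {\bf 18} (1985), L679--L683.

\bibitem{KML2002}
C. L. Kane, R. Mukhopadhyay and T. C. Lubensky,
Fractional quantum Hall effect in an array of quantum wires,
{\it Phys. Rev. Lett.} {\bf 88} (2002), 036401.

\bibitem{Kohmoto1989}
M. Kohmoto,
Zero modes and the quantized Hall conductance of the two-dimensional lattice in a magnetic field,
{\it Phys. Rev. B} {\bf 39} (1989), 11943--11949.

\bibitem{Lyskova1985}
A. S. Lyskova,
Topological characteristics of the spectrum of the Schr\"odinger operator in a magnetic field and in a weak potential,
{\it Theoret. and Math. Phys.} {\bf 65} (1985), 1218--1225.

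\bibitem{Novikov1981}
S. P. Novikov,
Magnetic Bloch functions and vector bundles. Typical dispersion laws and their quantum numbers,
{\it Dokl. Akad. Nauk SSSR} {\bf 257} (1981), 538--543.

\bibitem{DLMF}
F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.),
{\it NIST Handbook of Mathematical Functions},
Cambridge University Press, 2010.

\bibitem{SW2022}
J. Shapiro and M. I. Weinstein,
Tight-binding reduction and topological equivalence in strong magnetic fields,
{\it Adv. Math.} {\bf 403} (2022), 108343.

\bibitem{Simon1978}
B. Simon,
A canonical decomposition for quadratic forms with applications to monotone convergence theorems,
{\it J. Funct. Anal.} {\bf 28} (1978), 377--385.

\bibitem{TKNN1982}
D. J. Thouless, M. Kohmoto, M. P. Nightingale and M. den Nijs,
Quantized Hall conductance in a two-dimensional periodic potential,
{\it Phys. Rev. Lett.} {\bf 49} (1982), 405--408.

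\bibitem{Yakovenko1991}
V. M. Yakovenko,
Quantum Hall effect in quasi-one-dimensional conductors,
{\it Phys. Rev. B} {\bf 43} (1991), 11353--11366.

\bibitem{Yamashita2021}
M. Yamashita,
A lattice version of the Atiyah-Singer index theorem,
{\it Comm. Math. Phys.} {\bf 385} (2021), 495--520.

\end{thebibliography}
\end{document}
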